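\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\kap}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Injectivity of infinite MDS]{Injectivity of infinite multidimensional scaling and its critical dimension}
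\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kroshnin, Stepanov and Trevisan proved, under a trace-class and a differentiation assumption, that the infinite multidimensional scaling (MDS) map of a metric measure space does not decrease the distance between almost every pair of points. They asked whether this map is a homeomorphism onto its image. We remove both assumptions and prove the inequality for all pairs of points outside a null set $N$. If balls of radius $r$ have measure at least $cr^s$, then $N$ is empty for $s\le2$ and has zero $(s-2)$-dimensional Hausdorff measure for $s>2$. This is optimal: for every $s>2$ we construct an Ahlfors $s$-regular space on which injectivity fails along a set of dimension $s-2$. For closed Riemannian manifolds the critical dimension $2$ can be replaced by $3$, so MDS embeds all those of dimension at most $3$. On closed surfaces it is a bi-H\"older embedding into $\ell^2$, which depends on the measure in a H\"older continuous way.
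\end{abstract}

\maketitle

\section{Introduction}

Classical \emph{multidimensional scaling} (MDS) turns a finite table of distances into a configuration of points in a Euclidean space. One centers the matrix of squared distances, diagonalizes it, discards the negative eigenvalues, and uses the remaining eigenvectors as coordinates. Discarding these eigenvalues can only increase distances, so distinct points never merge. When the data are sampled from a metric measure space $(X,\dist,\mu)$, the matrices converge to an integral operator $T$ and the configurations converge to the \emph{infinite MDS map} $M\colon X\to\R^\infty$, see \cite{ABK,KST,LM}. If $M^-$ denotes the analogous map built from the negative eigenvalues, the finite case suggests that
\begin{equation}\label{eq:main}
\norm{M(x)-M(y)}^2=\dist^2(x,y)+\norm{M^-(x)-M^-(y)}^2,
\end{equation}
where $\norm{\cdot}$ is the $\ell^2$ norm, possibly infinite. In particular, one expects
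\begin{equation}\label{eq:expand}
\norm{M(x)-M(y)}\ge\dist(x,y).
\end{equation}

Kroshnin, Stepanov and Trevisan \cite[theorem~4.2, corollary~4.6]{KST} proved \eqref{eq:main} for $\mu\otimes\mu$-a.e.\ pair $(x,y)$. They assumed that $T$ is trace-class and that almost every point is a Lebesgue point of the diagonal of $|T|$. Their first open problem asks whether $M$ is a homeomorphism onto its image, at least for a large class of spaces. Lim and M\'emoli \cite{LM} independently developed the theory for trace-class $T$, and verified this property for spheres, tori and metric graphs. It is a real restriction: Ma and Stepanov \cite{MS} showed that it fails for $\mathbb{RP}^n$ with $n\ge3$ odd. The case of $T$ of finite rank corresponds to isometric embeddings into pseudo-Euclidean spaces \cite{KMS}.

The difficulty is that $M$ uses only the positive part of the spectrum. Maps that use all the eigenfunctions of a distance kernel are injective for a simple reason \cite{MOS}. On the other hand, Mercer's theorem fails for indefinite kernels \cite{JT}, so the argument for finite spaces does not pass to the limit.

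\subsection{Our contribution}
Call a set $N\subset X$ \emph{exceptional} if \eqref{eq:main} holds in $[0,+\infty]$ for \emph{all} $x,y\in X\setminus N$. Then $M$ satisfies \eqref{eq:expand}, and so is injective, on $X\setminus N$. We prove the following.
\begin{enumerate}[i)]
\item Every space with finite fourth moment has a $\mu$-null exceptional set (Theorem~\ref{th:null}). This removes both assumptions of \cite[theorem~4.2]{KST}. It also strengthens the conclusion, since a statement on almost every pair does not give injectivity on a set of full measure.
\item If $\mu(B_r(x))\ge cr^s$, one can take $N=\emptyset$ for $s\le2$ and $\cH^{s-2}(N)=0$ for $s>2$. On a closed Riemannian $n$-manifold one can take $N=\emptyset$ for $n\le3$ and $\cH^{n-3}(N)=0$ for $n>3$ (Theorem~\ref{th:size}). On compact homogeneous spaces $N=\emptyset$ in any dimension (Proposition~\ref{prop:hom}). Whenever $N=\emptyset$ in these results, $M$ is a homeomorphism onto its image.
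\item In general the question of \cite{KST} has a negative answer, and the number $s-2$ is optimal. For every $s>2$ there is a compact Ahlfors $s$-regular space, with trace-class $T$, on which $M$ is not injective and every exceptional set has dimension at least $s-2$ (Theorem~\ref{th:counter}).
\item For $s<2$, and on all closed surfaces, $T$ is trace-class and $M$ is a bi-H\"older embedding into $\ell^2$ (Theorem~\ref{th:weyl}, Corollary~\ref{cor:holder}). For surfaces the exponent is optimal. On these spaces the MDS maps are stable in the $\ell^2$ norm, with a rate and without a spectral gap condition (Theorem~\ref{th:stab}). Convergence in this norm was left open after \cite[theorem~5.8]{KST}.
\end{enumerate}

\subsection{Further problems}
We do not know whether $M$ is injective on every closed Riemannian manifold of dimension $n\ge4$ with its volume measure. Our counterexamples are not geodesic spaces. Remark~\ref{rem:tori} shows, however, that the one property of the Riemannian distance on which our proof rests is not sufficient when $n\ge4$. We also do not know the optimal rate in Theorem~\ref{th:stab}.

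\subsection{Structure of the paper}
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:null} proves \eqref{eq:main} outside a null set, and Section~\ref{sec:size} estimates the size of this set. Section~\ref{sec:l2} treats embeddings into $\ell^2$ and their stability. Section~\ref{sec:ex} contains the homogeneous case and the counterexamples. The appendix uses projective spaces to show that the spectral estimates are sharp.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $(X,\dist)$ is complete and separable, and $\mu$ is a Borel probability measure with full support and $\int\dist^4(x_0,\cdot)\,d\mu<\infty$. Balls $B_r(x)$ are open, and $\cH^\alpha$ is the $\alpha$-dimensional Hausdorff measure. We write $(\cdot,\cdot)$ and $\norm{\cdot}_{L^2}$ for the scalar product and norm of $L^2(X,\mu)$, and $\norm{\cdot}_{HS}$, $\norm{\cdot}_1$ for the Hilbert--Schmidt and trace norms. The space $\R^\infty$ carries the product topology. Constants $C$ depend only on the space and may change from line to line. Manifolds are smooth and connected unless stated otherwise.

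Let $\kap=-\frac12\dist^2$ and $\kap_x=\kap(x,\cdot)$. The map $x\mapsto\kap_x\in L^2(X,\mu)$ is locally Lipschitz, and for bounded $X$
\begin{equation}\label{eq:lip}
\norm{\kap_x-\kap_y}_{L^2}\le\diam X\cdot\dist(x,y).
\end{equation}
Let $K$ be the integral operator with kernel $\kap$. For a finite signed measure $\nu$ with bounded support put $K\nu=\int\kap_x\,d\nu(x)$. Let $P$ be the orthogonal projector onto the functions with zero mean, and let $T=PKP$. This is a self-adjoint Hilbert--Schmidt operator.

Let $\lambda_j$ be the nonzero eigenvalues of $T$, ordered by nonincreasing modulus, and let $u_j$ be corresponding orthonormal eigenfunctions. We always use the continuous representatives, given by $\lambda_ju_j(x)=(\kap_x,u_j)-(K\one,u_j)$. Thus
\begin{equation}\label{eq:eig}
\lambda_j\int u_j\,d\nu=(K\nu,u_j)\qquad\text{whenever }\nu(X)=0 .
\end{equation}
With $J_\pm=\{j:\pm\lambda_j>0\}$ we set
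\[
M^\pm(x)=\bigl(|\lambda_j|^{1/2}u_j(x)\bigr)_{j\in J_\pm},\qquad M=M^+,
\]
completing finite sequences by zeros. These are continuous maps into $\R^\infty$. The eigenspaces are finite-dimensional, so the numbers $\norm{M^\pm(x)-M^\pm(y)}$ do not depend on the choice of the $u_j$.

\section{Injectivity outside a null set}\label{sec:null}

As in \cite{Bris} and \cite[lemma~4.1]{KST}, we replace points by densities concentrated near them. We then optimize over these densities, which makes a differentiation theorem unnecessary.

For a nonempty bounded open set $U$, let $\cP(U)$ be the set of bounded probability densities vanishing outside $U$. Define $A^\pm\colon L^2(X,\mu)\to\ell^2(J_\pm)$ by $A^\pm h=(|\lambda_j|^{1/2}(h,u_j))_{j\in J_\pm}$, and put
\begin{align*}
D^\pm(U,V)&=\inf\{\norm{A^\pm(f-g)}:f\in\cP(U),\ g\in\cP(V)\},\\
D^\pm(x,y)&=\lim_{r\to0}D^\pm(B_r(x),B_r(y))\in[0,+\infty].
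\end{align*}
The limit exists by monotonicity.

\begin{lemma}\label{lm:relax}
For all $x,y\in X$ one has
\[
D^+(x,y)^2=\dist^2(x,y)+D^-(x,y)^2,\qquad \norm{M^\pm(x)-M^\pm(y)}\le D^\pm(x,y).
\]
\end{lemma}

\begin{proof}
Let $f\in\cP(B_r(x))$, $g\in\cP(B_r(y))$ and $h=f-g$. Since $h$ has zero mean,
\[
\norm{A^+h}^2-\norm{A^-h}^2=(Kh,h)=\int\dist^2\,\bigl(f\otimes g-\tfrac12f\otimes f-\tfrac12g\otimes g\bigr)\,d\mu\otimes\mu .
\]
The right-hand side differs from $\dist^2(x,y)$ by at most $4r\dist(x,y)+8r^2$. Taking infima and letting $r\to0$ gives the identity. As $r\to0$, each coordinate of $A^\pm h$ tends to the corresponding coordinate of $M^\pm(x)-M^\pm(y)$, uniformly in $f$ and $g$. Looking at finitely many coordinates at a time gives the inequality.
\end{proof}

It remains to find where the inequality is an equality. For a square summable sequence $a=(a_j)$ and $t>0$ write
\[
\phi^a=\sum_ja_j|\lambda_j|^{1/2}u_j\in L^2(X,\mu),\qquad \phi^a_t=\sum_{|\lambda_j|>t}a_j|\lambda_j|^{1/2}u_j .
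\]
Fix a countable base $\mathcal U$ of nonempty bounded open sets. Given a sequence $t_i\to0$, call $x$ \emph{regular for $a$ along $(t_i)$} if for every $U\in\mathcal U$ containing $x$
\[
\essinf_U\phi^a\le\liminf_i\phi^a_{t_i}(x)\le\limsup_i\phi^a_{t_i}(x)\le\esssup_U\phi^a .
\]

\begin{lemma}\label{lm:sep}
There is a countable set $\mathcal A$ of square summable sequences with the following property. For each $a\in\mathcal A$ choose any sequence $t_i\to0$, and let $N_a$ be the set of points that are not regular for $a$ along it. Then $\bigcup_{a\in\mathcal A}N_a$ is exceptional.
\end{lemma}

\begin{proof}
Fix a sign and $U,V\in\mathcal U$ with $D^\pm(U,V)>0$. The set of vectors $A^\pm(f-g)$, with $f\in\cP(U)$ and $g\in\cP(V)$, is convex. Let $b$ be the element of least norm in its closure, and let $a=b/\norm b$, extended by zero outside $J_\pm$. Then $\norm b=D^\pm(U,V)$ and
\[
(\phi^a,f)-(\phi^a,g)=a\cdot A^\pm(f-g)\ge D^\pm(U,V)
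\]
for all such $f,g$. Testing with normalized characteristic functions, we get
\begin{equation}\label{eq:gap}
\essinf_U\phi^a-\esssup_V\phi^a\ge D^\pm(U,V).
\end{equation}
Let $\mathcal A$ consist of all the sequences $a$ obtained in this way.

Take $x,y$ outside $\bigcup N_a$ and $r>0$. Choose $U,V\in\mathcal U$ with $x\in U\subset B_r(x)$ and $y\in V\subset B_r(y)$. If $D^\pm(U,V)>0$, then \eqref{eq:gap}, regularity and the Cauchy--Schwarz inequality give
\[
D^\pm(U,V)\le\liminf_i\bigl(\phi^a_{t_i}(x)-\phi^a_{t_i}(y)\bigr)\le\norm{M^\pm(x)-M^\pm(y)}.
\]
Since $D^\pm(B_r(x),B_r(y))\le D^\pm(U,V)$ and $r$ is arbitrary, the inequalities in Lemma~\ref{lm:relax} are equalities at $(x,y)$. The identity in that lemma is then \eqref{eq:main}.
\end{proof}

\begin{theorem}\label{th:null}
There is a Borel set $N$ with $\mu(N)=0$ such that \eqref{eq:main} and \eqref{eq:expand} hold for all $x,y\in X\setminus N$.
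\end{theorem}

\begin{remark}
If $T$ is trace-class, then $M^\pm(x)\in\ell^2$ for $\mu$-a.e.\ $x$. In that case the theorem gives $\sum_j\lambda_j(u_j(x)-u_j(y))^2=\dist^2(x,y)$ for all $x,y$ outside a null set. In general both sides of \eqref{eq:main} may be infinite, as happens on $\mathbb{RP}^3$ (Proposition~\ref{prop:rp}).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:null}]
For each $a\in\mathcal A$ we have $\phi^a_t\to\phi^a$ in $L^2(X,\mu)$, so $\phi^a_{t_i}\to\phi^a$ a.e.\ along some sequence $t_i\to0$. For each $U\in\mathcal U$, the value $\phi^a(x)$ lies between $\essinf_U\phi^a$ and $\esssup_U\phi^a$ for a.e.\ $x\in U$. Hence $N_a$ is contained in a Borel null set, and Lemma~\ref{lm:sep} applies.
\end{proof}

\section{The size of the exceptional set}\label{sec:size}

Let $s,\beta>0$. We say that $X$ satisfies $(R_{s,\beta})$ if it is compact and there is $r_0>0$ such that, for all $x\in X$ and $0<r\le r_0$, some $f_{x,r}\in\cP(B_r(x))$ satisfies
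\begin{equation}\label{eq:R}
f_{x,r}\le Cr^{-s},\qquad\norm{\kap_x-Kf_{x,r}}_{L^2}\le Cr^\beta .
\end{equation}

\begin{lemma}\label{lm:R}
\begin{enumerate}[i)]
\item If $\mu(B_r(x))\ge cr^s$ for some $c>0$, all $x$ and all $0<r\le1$, then $(R_{s,1})$ holds.
\item Let $X$ be a closed Riemannian $n$-manifold with its geodesic distance, and let $\mu$ have a density bounded above and away from zero with respect to the volume. Then $(R_{n,3/2})$ holds. Moreover, for every unit speed geodesic $\xi\colon\R\to X$ and every $r>0$,
\begin{equation}\label{eq:second}
\norm{\kap_{\xi(r)}+\kap_{\xi(-r)}-2\kap_{\xi(0)}}_{L^2}\le Cr^{3/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) The space is complete and totally bounded, hence compact. Take $f_{x,r}=\one_{B_r(x)}/\mu(B_r(x))$ and use \eqref{eq:lip}.

ii) If $z$ is not in the cut locus of $x$, write $\log_zx$ for the initial velocity of the minimizing geodesic $[0,1]\to X$ from $z$ to $x$. Then $\nabla\kap_x(z)=\log_zx$.

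By the Laplacian comparison theorem, which holds on all of $X$ in the sense of distributions (see e.g.\ \cite{MMU}), one has $\Delta\kap_x\ge-C$ uniformly in $x$. As $\Delta\kap_x$ has zero integral, it is a signed measure of total variation at most $C$. The function $w=\kap_x-\kap_{x'}$ is Lipschitz and $|w|\le C\dist(x,x')$. Approximating $w$ by smooth functions, uniformly and in $H^1$, we obtain
\begin{equation}\label{eq:log}
\int_X|\log_zx-\log_zx'|^2\,d\vol(z)=-\int_Xw\,d(\Delta w)\le C\dist(x,x').
\end{equation}
(Estimates of this kind are familiar for convex functions, cf.\ \cite{CCM}.)

Next we pass from derivatives in $z$ to derivatives in $x$. Embed $X$ isometrically in a Euclidean space. The map $\Theta(z,v)=-\frac{d}{dt}\big|_{t=1}\exp_z(tv)$ is smooth on the tangent bundle, so it is Lipschitz in $v$ for $|v|\le\diam X$, uniformly in $z$. Off the cut locus, $\log_xz=\Theta(z,\log_zx)$. Cut loci are null sets. By Fubini's theorem, for a.e.\ $z$ the Lipschitz function $\tau\mapsto\kap(\xi(\tau),z)$ therefore has, for a.e.\ $\tau$, the derivative
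\[
h_\tau(z)=\Theta\bigl(z,\log_z\xi(\tau)\bigr)\cdot\dot\xi(\tau).
\]
From \eqref{eq:log} and $|\dot\xi(\tau)-\dot\xi(-\tau)|\le C\tau$ we get $\norm{h_\tau-h_{-\tau}}_{L^2}\le C\tau^{1/2}$ for $0<\tau\le1$. The function in \eqref{eq:second} equals $\int_0^r(h_\tau-h_{-\tau})\,d\tau$ almost everywhere. This proves \eqref{eq:second} for $r\le1$, and for $r>1$ it is trivial.

Finally, let $r_0$ be half the injectivity radius. Let $f_{x,r}\mu$ be the image under $\exp_x$ of the uniform probability measure on the ball of radius $r$ in $T_xX$. Then $f_{x,r}\le Cr^{-n}$. This ball is invariant under $v\mapsto-v$, so averaging \eqref{eq:second} gives the second bound in \eqref{eq:R}.
\end{proof}

\begin{theorem}\label{th:size}
Assume $(R_{s,\beta})$. If $s\le2\beta$, then \eqref{eq:main} holds for all $x,y\in X$. If $s>2\beta$, there is an exceptional set $N$ with $\cH^{s-2\beta}(N)=0$.

In particular, this applies with $2\beta=2$ when $\mu(B_r(x))\ge cr^s$, and with $s=n$, $2\beta=3$ on closed Riemannian $n$-manifolds.
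\end{theorem}

\begin{remark}\label{rem:homeo}
Suppose that $X$ is compact and \eqref{eq:expand} holds everywhere. Then $M\colon X\to\R^\infty$ is a continuous injection, hence a homeomorphism onto its image. Moreover, let $M^m$ denote the first $m$ coordinates of $M$. For $\varepsilon>0$, the open sets $\{|M^m(x)-M^m(y)|>\dist(x,y)-\varepsilon\}$ increase to $X\times X$. So one of them is all of $X\times X$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Fix $a\in\mathcal A$ and omit it from the notation. Put $r_i=2^{-i}r_0$ and $t_i=r_i^{2\beta}$. We compare the partial sum $\phi_{t_i}(x)$ with the average $(\phi,f_{x,r_i})$.

Apply \eqref{eq:eig} to $\nu=\delta_x-f_{x,r_i}\mu$. The Cauchy--Schwarz and Bessel inequalities and \eqref{eq:R} give
\begin{equation}\label{eq:low}
\sup_x\bigl|\phi_{t_i}(x)-(\phi_{t_i},f_{x,r_i})\bigr|^2\le C\sum_{|\lambda_j|>t_i}\frac{t_i}{|\lambda_j|}\,a_j^2 ,
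\end{equation}
which tends to zero by dominated convergence. For the remainder, Jensen's inequality gives
\begin{equation}\label{eq:high}
\bigl|(\phi-\phi_{t_i},f_{x,r_i})\bigr|^2\le Cg_i(x),\qquad g_i(x)=r_i^{-s}\int_{B_{r_i}(x)}|\phi-\phi_{t_i}|^2\,d\mu .
\end{equation}
If $g_i(x)\to0$, then $\phi_{t_i}(x)-(\phi,f_{x,r_i})\to0$ by \eqref{eq:low} and \eqref{eq:high}, and so $x$ is regular along $(t_i)$.

Set $\varepsilon_i=t_i^{-1}\norm{\phi-\phi_{t_i}}_{L^2}^2$. Since the sequence $(t_i)$ is geometric,
\[
\sum_i\varepsilon_i=\sum_ja_j^2\,|\lambda_j|\sum_{i:\,t_i\ge|\lambda_j|}t_i^{-1}<\infty .
\]
If $s\le2\beta$, then $g_i\le\varepsilon_ir_i^{2\beta-s}\to0$ uniformly, and every point is regular.

For $s>2\beta$ we use the standard covering argument. Fix $\delta>0$ and take a maximal family of points of $\{g_i>\delta\}$ at mutual distances at least $2r_i$. The balls of radius $r_i$ around them are disjoint, so there are at most $\delta^{-1}\varepsilon_ir_i^{2\beta-s}$ such points. The balls of radius $2r_i$ cover $\{g_i>\delta\}$, and the sum of their diameters raised to the power $s-2\beta$ is at most $C\varepsilon_i/\delta$. As $\sum\varepsilon_i<\infty$, the set of points where $g_i>\delta$ for infinitely many $i$ is $\cH^{s-2\beta}$-null. Taking $\delta=1,\frac12,\frac13,\dots$, we get $\cH^{s-2\beta}(N_a)=0$. Lemma~\ref{lm:sep} concludes the proof.
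\end{proof}

\section{Embeddings into \texorpdfstring{$\ell^2$}{l2} and stability of MDS}\label{sec:l2}

In this section we assume $(R_{s,\beta})$ and write
\[
p=\frac{2s}{s+2\beta},\qquad\vartheta=\frac{2(1-p)}{2-p}=1-\frac{s}{2\beta}.
\]

\subsection{Decay of the spectrum}
Deriving eigenvalue decay from the regularity of a kernel is classical, see \cite{BS}. We need a pointwise form of such a bound.

\begin{theorem}\label{th:weyl}
For all $x\in X$ and $t>0$ one has
\begin{equation}\label{eq:weyl}
\sum_{|\lambda_j|>t}u_j^2(x)\le Ct^{-p}.
\end{equation}
Consequently $|\lambda_j|\le Cj^{-1/2-\beta/s}$. If $s<2\beta$, then $T$ is trace-class,
\begin{equation}\label{eq:tail}
\sum_{|\lambda_j|\le t}|\lambda_j|u_j^2(x)\le Ct^{1-p},
\end{equation}
and $\dist^2(x,y)=\sum_j\lambda_j(u_j(x)-u_j(y))^2$, with absolute and uniform convergence.
\end{theorem}

\begin{proof}
By \eqref{eq:eig}, $u_j(x)=(f_{x,r},u_j)+\lambda_j^{-1}(\kap_x-Kf_{x,r},u_j)$. Since $\norm{f_{x,r}}_{L^2}^2\le Cr^{-s}$, Bessel's inequality gives
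\[
\Bigl(\sum_{|\lambda_j|>t}u_j^2(x)\Bigr)^{1/2}\le C\bigl(r^{-s/2}+t^{-1}r^\beta\bigr).
\]
For small $t$, the choice $r=t^{2/(s+2\beta)}$ gives \eqref{eq:weyl}. For the other $t$ it follows by monotonicity, the sum being empty for large $t$. Integrating in $x$, we see that at most $Ct^{-p}$ eigenvalues exceed $t$ in modulus, which is the bound on $|\lambda_j|$.

If $s<2\beta$, then $p<1$, and summing \eqref{eq:weyl} over dyadic ranges of eigenvalues gives \eqref{eq:tail}. The remaining claims follow from \eqref{eq:tail} and Theorem~\ref{th:size}.
\end{proof}

\begin{corollary}\label{cor:holder}
For all $x,y\in X$ one has
\[
\dist(x,y)\le\norm{M(x)-M(y)}\le C\dist(x,y)^\alpha ,
\]
where $\alpha=(2-s)/4$ in case i) of Lemma~\ref{lm:R} with $s<2$, and $\alpha=(3-n)/4$ in case ii) with $n\le2$.
\end{corollary}

\begin{remark}
For manifolds these results are sharp. The exponent $1/2$ is attained on the circle \cite[proposition~6.1]{KST}. By Proposition~\ref{prop:rp}, the exponent $1/4$ is attained on $\mathbb{RP}^2$, and the decay $|\lambda_j|\le Cj^{-1/2-3/(2n)}$ is attained on $\mathbb{RP}^n$.
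\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
The lower bound follows from Theorem~\ref{th:size}. Let $\nu(X)=0$ and $|\nu|(X)\le4$. Use \eqref{eq:eig} for $|\lambda_j|>t$ and \eqref{eq:tail} for the other eigenvalues, and then optimize in $t$:
\[
\Bigl\lVert\int M\,d\nu\Bigr\rVert^2\le\inf_{t>0}\bigl(t^{-1}\norm{K\nu}_{L^2}^2+Ct^{1-p}\bigr)\le C\norm{K\nu}_{L^2}^{\vartheta}.
\]
In case i), take $\nu=\delta_x-\delta_y$ and use \eqref{eq:lip}.

In case ii), let $F=M\circ\xi$ for a unit speed geodesic $\xi$. By \eqref{eq:second}, we have $\norm{F(2r)-2F(r)+F(0)}\le Cr^\alpha$ for all $r>0$. Hence
\[
\norm{F(r)-F(0)}\le\tfrac12\norm{F(2r)-F(0)}+Cr^\alpha .
\]
Since $F$ is bounded and $\alpha<1$, iteration gives $\norm{F(r)-F(0)}\le Cr^\alpha$.
\end{proof}

\subsection{Stability under Kantorovich convergence}
In the next statement the measures $\mu_1,\mu_2$ are arbitrary. In particular they need not have full support, and may be empirical measures of finite samples. We write $W_2$ for the quadratic Kantorovich distance.

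\begin{theorem}\label{th:stab}
Let $s<2\beta$. Let $\mu_1,\mu_2$ be Borel probability measures on $X$ with infinite MDS maps $M_1,M_2$, and let $\gamma$ be an optimal plan for $W_2(\mu_1,\mu_2)$. Then
\[
\inf_Q\int\norm{M_1(x)-QM_2(y)}^2\,d\gamma(x,y)\le C\,W_2(\mu_1,\mu_2)^{\vartheta},
\]
where $Q$ ranges over the orthogonal operators of $\ell^2$, and $C$ does not depend on $\mu_1,\mu_2$. On a closed surface, $\vartheta=1/3$.
\end{theorem}

\begin{proof}
Following \cite[section~5.1]{KST}, we regard the operators $T_1,T_2$ of the two measures as acting on $L^2(\gamma)$. They are obtained by centering the kernels $\kap(x,x')$ and $\kap(y,y')$, so
\[
\delta:=\norm{T_1-T_2}_{HS}\le2\diam X\cdot W_2(\mu_1,\mu_2).
\]
Let $S_i$ be the positive part of $T_i$. It is the projection of $T_i$ onto the closed convex cone of positive operators, hence $\norm{S_1-S_2}_{HS}\le\delta$.

By Theorem~\ref{th:weyl}, $\kap$ equals $\sum_j\lambda_ju_j\otimes u_j$ up to functions of one variable, and these disappear under centering. Split this sum at $|\lambda_j|=t$. By \eqref{eq:weyl} and \eqref{eq:tail}, each $T_i$ lies within $Ct^{1-p}$, in trace norm, of an operator of rank at most $m\le Ct^{-p}$. The trace norm distance to the operators of rank at most $m$ is the sum of the singular values after the $m$-th. So the same bound holds for $S_i$, and with rank $2m$ for $S_1-S_2$. Therefore
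\[
\norm{S_1-S_2}_1\le\sqrt{2m}\,\delta+Ct^{1-p}\le C\bigl(t^{-p/2}\delta+t^{1-p}\bigr).
\]
Optimizing in $t$ gives $\norm{S_1-S_2}_1\le C\delta^\vartheta$.

Define $A_i\colon L^2(\gamma)\to\ell^2$ by $A_ih=\int M_ih\,d\gamma$. Then $A_i^*A_i=S_i$, and we have polar decompositions $A_i=U_iS_i^{1/2}$. The integral in the statement equals
\[
\norm{A_1-QA_2}_{HS}^2=\tr S_1+\tr S_2-2\tr(QA_2A_1^*).
\]
By the singular value decomposition,
\[
\sup_Q\tr(QA_2A_1^*)=\norm{A_2A_1^*}_1\ge\tr(U_2^*A_2A_1^*U_1)=\tr\bigl(S_2^{1/2}S_1^{1/2}\bigr).
\]
So the infimum in the statement is at most $\lVert S_1^{1/2}-S_2^{1/2}\rVert_{HS}^2$. By the Powers--St\o rmer inequality \cite{PS}, this is at most $\norm{S_1-S_2}_1$.
\end{proof}

\section{MDS for particular spaces}\label{sec:ex}

\subsection{Homogeneous spaces}

\begin{proposition}\label{prop:hom}
If $X$ is compact and its group $G$ of measure preserving isometries acts transitively, then \eqref{eq:main} holds for all $x,y\in X$.
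\end{proposition}

\begin{proof}
The group $G$ is compact, and for each $x$ the map $g\mapsto gx$ sends its Haar measure to $\mu$. Let $N$ be as in Theorem~\ref{th:null}. Given $x$ and $y$, almost every $g$ satisfies $gx,gy\notin N$. Composition with $g$ acts orthogonally on each eigenspace of $T$, so all three terms of \eqref{eq:main} are the same at $(gx,gy)$ and at $(x,y)$.
\end{proof}

\subsection{Spaces on which MDS is not injective}

\begin{theorem}\label{th:counter}
For every $s>2$ there is a compact metric measure space $(X,\dist,\mu)$ with the following properties.
\begin{enumerate}[i)]
\item $C^{-1}r^s\le\mu(B_r(x))\le Cr^s$ for all $x$ and $0<r\le1$, and $T$ is trace-class.
\item There are a measure preserving isometric involution $\iota$ and a compact set $\Sigma\subset X$ of Hausdorff dimension $s-2$ such that
\[
M(x)=M(\iota x)\quad\text{and}\quad\dist(x,\iota x)=2\qquad\text{for all }x\in\Sigma .
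\]
\end{enumerate}
In particular, every exceptional set has Hausdorff dimension at least $s-2$.
\end{theorem}

\begin{remark}
By i), the measure is doubling and all the assumptions of \cite[theorem~4.2]{KST} hold. So these assumptions do not imply injectivity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We write the constant kernel $1$ as a sum of squares with signs, in such a way that all the positive squares vanish on a set $E$. We then turn this sum into a spectral decomposition by extending its terms to an auxiliary space.

\emph{Step 1: a Cantor set.} Let $Y=\{0,1\}^\N$ with its uniform measure $\eta$. Put $\rho(y,y')=2^{-m/s}$, where $m$ is the number of initial digits that $y$ and $y'$ have in common. This space is Ahlfors $s$-regular and has diameter $1$. Write $\norm f_L=\sup|f|+\operatorname{Lip}f$. If $|f|\le1$ and $f$ depends only on the first $m$ digits, then $\norm f_L\le C2^{m/s}$.

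Since $2/s<1$, there is a set $I\subset\N$ with $\#(I\cap[1,m])=2m/s+\sqrt m+O(1)$. Let
\[
E=\{y:y_i=0\text{ for all }i\in I\}.
\]
The set $E$ meets $2^{m(s-2)/s-\sqrt m+O(1)}$ cylinders of length $m$. Its natural uniform measure gives them equal mass. The obvious coverings and the mass distribution principle show that $E$ has dimension $s-2$.

Let $\chi_m$ be the characteristic function of $\{y:y_i=0\text{ for all }i\in I,\ i<m\}$. Then $\chi_1=1$, every $\chi_m$ equals $1$ on $E$, and
\begin{equation}\label{eq:chi}
\norm{\chi_m}_L\le C2^{m/s},\qquad\int\chi_m\,d\eta\le C2^{-2m/s-\sqrt m}.
\end{equation}

\emph{Step 2: a telescoping identity.} For $m\ge1$ set
\[
F_{2m-1}=\sqrt{m(m+1)}\,(\chi_m-\chi_{m+1}),\qquad F_{2m}=m\chi_m-(m+1)\chi_{m+1},
\]
and let $\sigma_j=(-1)^{j+1}$ for $j\ge1$. Expanding the products gives
\[
F_{2m-1}\otimes F_{2m-1}-F_{2m}\otimes F_{2m}=m\,\chi_m\otimes\chi_m-(m+1)\,\chi_{m+1}\otimes\chi_{m+1}.
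\]
By \eqref{eq:chi} it follows that
\begin{equation}\label{eq:tele}
\sum_{j\ge1}\sigma_jF_j\otimes F_j=1\qquad\text{in }L^2(\eta\otimes\eta).
\end{equation}
Every $F_j$ with $\sigma_j=1$ vanishes on $E$.

\emph{Step 3: orthogonalization.} Let $G_{ij}=\int F_iF_j\,d\eta$. By \eqref{eq:chi},
\[
\norm{F_j}_L\le Cj\,2^{j/(2s)},\qquad|G_{ij}|^{1/2}\le Cj\,2^{-j/(2s)-\sqrt{j/8}}\quad(i<j).
\]
List the pairs $i<j$ in order of increasing $j$, and assign to them the nonconstant Walsh functions $\psi_{ij}$ in their usual order. These are orthonormal and have zero mean. Each $\psi_{ij}$ is among the first $j^2$ Walsh functions, so $\norm{\psi_{ij}}_L\le Cj^{2/s}\le Cj$. Define
\[
H_i=\sum_{j>i}|G_{ij}|^{1/2}\psi_{ij}-\sum_{h<i}\sign(G_{hi})\,|G_{hi}|^{1/2}\psi_{hi}.
\]
Then $\int H_i\,d\eta=0$, and $\int H_iH_j\,d\eta=-G_{ij}$ for $i\ne j$. Moreover, we have $\norm{H_i}_L\le C\sum_{j\ge i}j^3\,2^{-j/(2s)-\sqrt{j/8}}$, whence
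\begin{equation}\label{eq:sum}
\sum_i\bigl(1+\norm{F_i}_L\bigr)\norm{H_i}_L\le C\sum_jj^4\,2^{-\sqrt{j/8}}<\infty .
\end{equation}

Let $\varepsilon>0$ be small. Let $Z=Y_1\sqcup Y_2$ consist of two copies of $Y$, and let $\omega$ be the probability measure on $Z$ proportional to $\varepsilon^2\eta$ on $Y_1$ and to $\eta$ on $Y_2$, with the same factor. Writing functions on $Z$ as pairs, put
\[
\Phi_0=(0,1),\quad\sigma_0=1,\qquad\Phi_j=(F_j,\varepsilon H_j)\quad(j\ge1).
\]
These continuous functions are pairwise orthogonal in $L^2(\omega)$, and $\sum_j\norm{\Phi_j}_{L^2(\omega)}^2$ is finite. Define a symmetric kernel on $Z$ by
\[
\kappa=\begin{cases}
1&\text{on }Y_1\times Y_1,\\
\varepsilon\sum_{j\ge1}\sigma_jF_j\otimes H_j&\text{on }Y_1\times Y_2,\\
1+\varepsilon^2\sum_{j\ge1}\sigma_jH_j\otimes H_j&\text{on }Y_2\times Y_2 .
\end{cases}
\]
By \eqref{eq:sum}, both series converge uniformly and define Lipschitz functions. By \eqref{eq:tele}, $\kappa=\sum_{j\ge0}\sigma_j\Phi_j\otimes\Phi_j$ in $L^2(\omega\otimes\omega)$, and by orthogonality this is a spectral decomposition. Hence the operator with kernel $\kappa$ is trace-class. Each of its eigenfunctions with positive eigenvalue is a finite linear combination of the $\Phi_j$ with $\sigma_j=1$. Such an eigenfunction therefore vanishes on the copy $E_1\subset Y_1$ of $E$.

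\emph{Step 4: the distance.} Extend $\rho$ to $Z$ by setting $\rho=2$ between $Y_1$ and $Y_2$. Let $X=Z\times\{-1,1\}$, let $\mu$ be the product of $\omega$ and the uniform measure, and put $\iota(z,a)=(z,-a)$. Define
\[
\dist^2\bigl((z,a),(z',a')\bigr)=\rho^2(z,z')+2(1-aa')\,\kappa(z,z').
\]
The space $X$ consists of four copies of $Y$, and $\dist=\rho\le1$ on each of them. Between two different copies, $\dist^2$ has the form $4+O(\varepsilon)$ or $4+\rho^2+O(\varepsilon)$, where now $\rho\le1$ is the distance of $Y$. Here $O(\varepsilon)$ is understood in the Lipschitz norm. So for small $\varepsilon$ the function $\dist$ between two different copies takes values in $[3/2,3]$, and is $1$-Lipschitz in each variable. These two facts give the triangle inequality for triples of points lying in two or three copies. Thus $\dist$ is a distance, and $X$ is compact and Ahlfors $s$-regular.

\emph{Step 5: the MDS map.} We have $\kap=-\frac12\rho^2-\kappa+aa'\kappa$. The operator $T$ commutes with $\iota$, so every eigenfunction is the sum of an even and an odd part in the same eigenspace. On odd functions $(z,a)\mapsto a\varphi(z)$, the operator $T$ acts on $\varphi$ as the operator with kernel $\kappa$.

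By Step 3, every odd eigenfunction with positive eigenvalue vanishes on the set $\Sigma=E_1\times\{-1,1\}$. Hence $M(x)=M(\iota x)$ on $\Sigma$, while $\dist^2(x,\iota x)=4\kappa(z,z)=4$ for $x=(z,a)\in\Sigma$. This proves ii). Any exceptional set $N$ satisfies $\Sigma\subset N\cup\iota N$, which gives the last claim.

It remains to see that $T$ is trace-class, and for this it is enough to consider the kernel $\rho^2$ on $Y$. Let $e_m$ be the kernel equal to $1$ on pairs that share their first $m$ digits and to $0$ elsewhere. It defines a positive operator of trace $1$, and
\[
1-\rho^2=\sum_{m\ge1}\bigl(2^{-2(m-1)/s}-2^{-2m/s}\bigr)e_m .
\]
The coefficients are summable, which completes the proof.
\end{proof}

\begin{remark}\label{rem:tori}
The construction also works on manifolds. Let $Y$ be the torus $\mathbb T^n$, $n\ge3$, with its chordal distance scaled to diameter $1$, and let $E=\{0\}$. Take $\chi_1=1$ and, for $m\ge2$, smooth bump functions $\chi_m$ at scale $2^{-m}$ with $\chi_m(0)=1$. Replace the Walsh system by the trigonometric one. Then \eqref{eq:chi} becomes
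\[
\norm{\chi_m}_{C^l}\le C2^{lm},\qquad\int\chi_m\,d\eta\le C2^{-nm},
\]
so the series \eqref{eq:sum} converges with the H\"older norms $C^l$ for every real $l<n/2$.

The resulting space is a disjoint union of four tori, on which $M$ is not injective. Its squared distance is smooth near the diagonal and of class $C^l$ everywhere. For $n\ge4$ it satisfies $(R_{n,3/2})$, as Riemannian manifolds do.
\end{remark}

\appendix
\section{Estimates of eigenvalues on a projective space}

The failure of the trace-class property in the next statement is due to Ma and Stepanov \cite{MS} for odd $n$. We give a short computation valid for all $n\ge2$. The symbol $\asymp$ denotes equality up to factors bounded above and away from zero.

\begin{proposition}\label{prop:rp}
On $\mathbb{RP}^n$, $n\ge2$, with its geodesic distance and normalized volume, $|\lambda_j|\asymp j^{-1/2-3/(2n)}$. For $n=2$ one has $\norm{M(x)-M(y)}\asymp\dist(x,y)^{1/4}$. For $n\ge3$ the operator $T$ is not trace-class, and $\norm{M(x)-M(y)}=+\infty$ whenever $x\ne y$.
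\end{proposition}

\begin{proof}
Let $Z_m(\theta)$ be the zonal spherical harmonic of degree $2m$ with $Z_m(0)=1$. We use the following standard facts about Gegenbauer polynomials \cite{Sz}. One has $|Z_m|\le1$, $Z_m'(\pi/2)=0$ and $\Delta Z_m=-\Lambda_mZ_m$ with $\Lambda_m=2m(2m+n-1)$. Also,
\[
Z_m(\pi/2)=(-1)^m\frac{\Gamma(n/2)\Gamma(m+1/2)}{\sqrt\pi\,\Gamma(m+n/2)},\qquad|Z_m(\theta)|\le C(m\theta)^{-(n-1)/2}\quad(0<\theta\le\pi/2).
\]
For a smooth radial function $F$ on the closed hemisphere put
\[
\widehat F_m=c_n\int_0^{\pi/2}FZ_m\sin^{n-1}\theta\,d\theta,\qquad c_n^{-1}=\int_0^{\pi/2}\sin^{n-1}\theta\,d\theta .
\]
By the Funk--Hecke formula, the harmonics of degree $2m\ge2$ are eigenfunctions of $T$ with eigenvalue $\widehat h_m$, where $h=-\theta^2/2$. They form a space of dimension $N_m\asymp m^{n-1}$.

Integrating by parts twice gives
\[
\Lambda_m\widehat F_m=c_nF'(\pi/2)Z_m(\pi/2)-\widehat{\Delta F}_m .
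\]
Applying this to $h,\Delta h,\dots,\Delta^nh$, we obtain
\[
\widehat h_m=-\frac{\pi c_nZ_m(\pi/2)}{2\Lambda_m}\bigl(1+O(m^{-2})\bigr)+O(m^{-2n-2}).
\]
So for large $m$ the eigenvalue $\widehat h_m$ has the sign $(-1)^{m+1}$, and $|\widehat h_m|\asymp m^{-(n+3)/2}$. Counting multiplicities gives the asymptotics of $|\lambda_j|$, and shows that $T$ is not trace-class for $n\ge3$.

By the addition formula, for $\theta=\dist(x,y)>0$,
\[
\norm{M(x)-M(y)}^2=2\sum_{\widehat h_m>0}\widehat h_mN_m\bigl(1-Z_m(\theta)\bigr)\ge c\sum_{m\text{ odd},\ m\ge C/\theta}m^{(n-5)/2}
\]
with $c>0$. The last sum is infinite for $n\ge3$ and is comparable to $\theta^{1/2}$ for $n=2$. The matching upper bound for $n=2$ is Corollary~\ref{cor:holder}.
\end{proof}

\end{document}
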